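\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title{A short proof of vanishing order bounds for Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

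\subjclass[2020]{11F50, 11F55}


\keywords{Jacobi forms, vanishing order, torsion points, orthogonal modular forms}

\begin{abstract}
We give a short proof of the theorem of Li and Wang on the vanishing order of classical Jacobi forms at infinity. It uses the Cauchy--Schwarz inequality, the maximum principle and one Riemann sum, and it removes the factor $\log\log$ from their bound. The same argument applies to lattices of any rank $l$. It recovers their bound for Jacobi forms of lattice index and its two applications to orthogonal modular forms, and it gives the optimal exponent $l/(l+2)$ of the index.
\end{abstract}

\maketitle

\section{Introduction}

A Jacobi form is a holomorphic function of $(\tau,\fz)\in\HH\times(L\otimes\CC)$ that behaves like a modular form in $\tau$ and like a theta function in $\fz$. Here $L$ is an even positive definite lattice of rank $l$, with quadratic form $Q(x)=\frac12\latt{x,x}$ and dual $L'$. The classical forms of Eichler and Zagier \cite{EZ85} belong to $L=A_1$, that is, to $\ZZ$ with $Q(x)=x^2$. The general case is due to Gritsenko \cite{Gri88}.

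Throughout, $k$ and $m$ are positive integers, $\Gamma$ is a congruence subgroup of $\SL_2(\ZZ)$, $\chi$ is a character of $\Gamma$ of finite order, and
$$
\mu=[\SL_2(\ZZ):\Gamma].
$$
An element of the space $J_{k,L,m}(\Gamma,\chi)$ of holomorphic Jacobi forms of weight $k$ and index $m$ has an expansion
\begin{equation}\label{eq:Fourier}
\varphi(\tau,\fz)=\sum_{\substack{n\in\QQ,\ \ell\in L'\\ Q(\ell)\leq nm}} f(n,\ell)\,q^n\zeta^\ell,\qquad q^n=e^{2\pi in\tau},\quad \zeta^\ell=e^{2\pi i\latt{\ell,\fz}}.
\end{equation}
The least $n$ that occurs with a non-zero coefficient is the vanishing order $\ord_\infty(\varphi)$. We are concerned with upper bounds for this number when $\varphi\neq0$.

For classical forms of level one and fixed weight, Gritsenko and Hulek \cite[Proposition 3.2]{GH98} gave a bound that is linear in $m$, and Aoki \cite{Aok22} lowered it to $O(m^{1/2})$. In 2025, Li and Wang reached the exponent $1/3$, up to a factor $\log\log m$.

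\begin{theorem}[{\cite[Theorem 1.1]{LW25}}]\label{MTH1}
Put $X=2\pi^{2/3}m^{1/3}k^{-1/3}+13$. The only $\varphi\in J_{k,A_1,m}(\Gamma,\chi)$ with
$$
\ord_\infty(\varphi)\geq \frac{k\mu}{4}\,X\log\log X
$$
is $\varphi=0$.
\end{theorem}

Their proof produces zeros of high multiplicity at the torsion points of each small order, and shows that the total exceeds $2m$. It relies on the structure theorem for weak Jacobi forms, on the differential operators of Eichler and Zagier, and on Robin's inequality for the sum of divisors \cite{Rob84}. We prove the following stronger statement with none of these tools, and with no reduction to even weight or trivial character.

\begin{theorem}[see Theorem \ref{th:classical}]\label{MTH2}
Every non-zero $\varphi\in J_{k,A_1,m}(\Gamma,\chi)$ satisfies
$$
\ord_\infty(\varphi)\leq \frac14\max\big\{k\mu,\ (k\mu)^{2/3}m^{1/3}\big\}.
$$
\end{theorem}

The idea is as follows. Let $N=\ord_\infty(\varphi)$. At a torsion point $z=x\tau+y$, the form $\varphi$ specializes to a modular form of weight $k$. The average order of these specializations at infinity is at most $k\mu/12$. On the other hand, \eqref{eq:Fourier} shows that the order is at least $(\sqrt N-\sqrt m\,|x|)^2$ for $|x|\leq\sqrt{N/m}$. Integrating in $x$ gives the theorem. Neither the constant $1/4$ nor the exponent $1/3$ can be lowered (Remark \ref{rem:sharp}).

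Much of this framework is known. Specialization at torsion points is \cite[Theorem 1.3]{EZ85}, and the exponents that arise are those in the order function of Gritsenko, Skoruppa and Zagier \cite{GSZ26}. Aoki \cite{Aok22} bounded $\ord_\infty(\varphi)$ by applying the valence formula to the specializations. Aoki, Ibukiyama and Poor \cite[Proposition 4.5]{AIP24} let the order of the torsion points tend to infinity, as do Li and Wang in \cite[Section 4]{LW25}. These arguments use the lower bound $\max\{N-m|x|(1-|x|),0\}$ for $|x|\leq\frac12$. When $N$ is small compared with $m$, it is positive only for $|x|$ up to about $N/m$. Our simplification comes from replacing it by the bound above, which is easier to prove and is positive up to $\sqrt{N/m}$. Multiplicities are then no longer needed.

The argument also works in higher rank, without induction. Let $A_1(d)$ be $\ZZ$ with $Q(x)=dx^2$, and choose positive integers $d_1\leq\dots\leq d_l$ such that $L$ contains $\bigoplus_{j=1}^lA_1(d_j)$.

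\begin{theorem}[see Theorem \ref{th:lattice}]\label{MTH3}
If $\varphi\in J_{k,L,m}(\Gamma,\chi)$ is non-zero and $N=\ord_\infty(\varphi)$, then
$$
N\prod_{j=1}^l\min\Big\{1,\sqrt{\frac{N}{l\,d_jm}}\Big\}\leq\frac{k\mu}{6}.
$$
\end{theorem}

This implies the second bound of Li and Wang \cite[Theorem 1.2]{LW25}, constants included (Corollary \ref{cor:LW2}). For fixed $k$, $L$ and $\Gamma$, it replaces their $O(m^{1-2^{-l}})$ by $O(m^{l/(l+2)})$. Proposition \ref{prop:optimal} shows that this exponent is optimal once $k>24+l/2$. The problem of finding the optimal exponent is raised at the end of \cite[Section 3]{LW25}.

Two more recent papers contain related estimates. Raum \cite[Theorem 1.22]{Rau26} proves a vanishing theorem for Hilbert--Jacobi forms of lattice index, with a constant depending on the field and the rank. He also estimates the orders of specializations at torsion points, so we claim no priority for this method in higher rank; we have not compared his bound with ours in detail. Pollack \cite[Theorem 4.5]{Pol26} proves a quantitative Sturm bound for cuspidal Jacobi forms.

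The applications \cite[Theorems 1.3 and 1.4]{LW25} follow from Theorem \ref{MTH3} as well, the first with a better constant.

\begin{theorem}[see Theorems \ref{th:slope} and \ref{th:rank}]\label{MTH4}
A non-zero symmetric formal Fourier--Jacobi series on $\widetilde{\Orth}^+(2U\oplus L)$, and in particular a non-zero modular form, has slope at least $6\,l^{-l/2}(d_1\cdots d_l)^{-1/2}$. These series form a module of finite rank over the ring of modular forms.
\end{theorem}

Section \ref{sec:prelim} contains the definitions and two lemmas on torsion points. Section \ref{sec:classical} completes the proofs of Theorems \ref{MTH1} and \ref{MTH2}. Sections \ref{sec:lattice} and \ref{sec:slope} treat Theorems \ref{MTH3} and \ref{MTH4}.

\section{Jacobi forms and torsion points}\label{sec:prelim}

We write $e(w)=e^{2\pi iw}$ and $u_+=\max\{u,0\}$. The notation $g_1\doteq g_2$ means that two functions differ by a constant factor of absolute value one. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$, put $(g|_k\gamma)(\tau)=(c\tau+d)^{-k}g(\gamma\tau)$ and
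$$
(\varphi|_{k,m}\gamma)(\tau,\fz)=(c\tau+d)^{-k}\,e\Big(-\frac{mc\,Q(\fz)}{c\tau+d}\Big)\,\varphi\Big(\gamma\tau,\frac{\fz}{c\tau+d}\Big).
$$

\begin{definition}
The space $J_{k,L,m}(\Gamma,\chi)$ consists of the holomorphic functions $\varphi$ on $\HH\times(L\otimes\CC)$ such that $\varphi|_{k,m}\gamma=\chi(\gamma)\varphi$ for $\gamma\in\Gamma$,
\begin{equation}\label{eq:elliptic}
\varphi(\tau,\fz+\lambda\tau+\nu)=e\big(-mQ(\lambda)\tau-m\latt{\lambda,\fz}\big)\,\varphi(\tau,\fz)\qquad\text{for }\lambda,\nu\in L,
\end{equation}
and $\varphi|_{k,m}\gamma$ has an expansion of the shape \eqref{eq:Fourier}, with $n$ of bounded denominator, for every $\gamma\in\SL_2(\ZZ)$. For the full modular group and the trivial character we write $J_{k,L,m}$.
\end{definition}

For $h=(x,y)\in(L\otimes\QQ)^2$, we put $h\gamma=(ax+cy,\,bx+dy)$ and define the specialization
$$
\varphi_h(\tau)=e\big(mQ(x)\tau\big)\,\varphi(\tau,x\tau+y).
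$$
For a non-zero power series $g$ in a root of $q$, let $\ord_\infty(g)$ be the least exponent of $q$ in $g$. The first two parts of the next lemma are classical, see \cite[Theorem 1.3]{EZ85}.

\begin{lemma}\label{lem:special}
Let $\varphi\in J_{k,L,m}(\Gamma,\chi)$ be non-zero, let $N=\ord_\infty(\varphi)$, and let $\gamma\in\SL_2(\ZZ)$.
\begin{enumerate}
\item If $h'\equiv h \pmod{L^2}$, then $\varphi_{h'}\doteq\varphi_h$.
\item We have $\varphi_h|_k\gamma\doteq(\varphi|_{k,m}\gamma)_{h\gamma}$. In particular, $\varphi_h|_k\gamma\doteq\varphi_{h\gamma}$ if $\gamma\in\Gamma$.
\item The function $\varphi_h|_k\gamma$ is a power series in a root of $q$, with no negative exponents. If $\varphi_h\neq0$, then
\begin{equation}\label{eq:lower}
\ord_\infty(\varphi_h)\geq\Big(\sqrt N-\sqrt{mQ(x)}\Big)_+^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:elliptic}, $\varphi_{h+(\lambda,\nu)}=e(-m\latt{\lambda,y})\varphi_h$, which is (1).

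Let $(x',y')=h\gamma$ and $\fz=x'\tau+y'=(a\tau+b)x+(c\tau+d)y$. Part (2) follows from the identities
$$
\frac{\fz}{c\tau+d}=x\cdot\gamma\tau+y,\qquad
Q(x)\cdot\gamma\tau+\frac{c\,Q(\fz)}{c\tau+d}=Q(x')\tau+\frac{\latt{x',y'}-\latt{x,y}}{2}.
$$
For the second one, expand $Q(\fz)$ and use $1+c(a\tau+b)=a(c\tau+d)$.

Substituting in \eqref{eq:Fourier} gives
$$
\varphi_h(\tau)=\sum_{n,\ell}f(n,\ell)\,e(\latt{\ell,y})\,q^{\,n+\latt{\ell,x}+mQ(x)}.
$$
The exponents are rational with bounded denominator. By the Cauchy--Schwarz inequality, $|\latt{\ell,x}|\leq2\sqrt{Q(\ell)Q(x)}\leq2\sqrt{nmQ(x)}$, so
$$
n+\latt{\ell,x}+mQ(x)\geq\Big(\sqrt n-\sqrt{mQ(x)}\Big)^2.
$$
Since only $n\geq N$ occur, this proves \eqref{eq:lower}. The same inequality shows that $(\varphi|_{k,m}\gamma)_{h\gamma}$ has no negative exponents, and the rest of (3) follows from (2).
\end{proof}

For a positive integer $t$, let $T_t$ be a set of representatives of $(t^{-1}L/L)^2$. It has $t^{2l}$ elements. The next lemma is the valence inequality for the product of the non-zero specializations; compare \cite{Aok22}.

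\begin{lemma}\label{lem:valence}
For $\varphi\in J_{k,L,m}(\Gamma,\chi)$, put $S_t=\{h\in T_t:\varphi_h\neq0\}$. Then
$$
\frac1{t^{2l}}\sum_{h\in S_t}\ord_\infty(\varphi_h)\leq\frac{k\mu}{12}.
$$
\end{lemma}

\begin{proof}
Let $g=\prod_{h\in S_t}\varphi_h$ and $w=k\cdot\#S_t\leq kt^{2l}$. It suffices to show that $\ord_\infty(g)\leq w\mu/12$. By Lemma \ref{lem:special} (1) and (2), $\Gamma$ permutes $S_t$ modulo $L^2$, and $g|_w\gamma\doteq g$ for $\gamma\in\Gamma$. Choose representatives $\gamma_1=1,\gamma_2,\dots,\gamma_\mu$ of $\Gamma\backslash\SL_2(\ZZ)$, and let $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$. The function
$$
G=\Delta^{-w\mu}\prod_{i=1}^{\mu}(g|_w\gamma_i)^{12}
$$
is holomorphic on $\HH$ and not identically zero, and $|G|$ is invariant under $\SL_2(\ZZ)$. If $\ord_\infty(g)>w\mu/12$, then $G\to0$ as $\im\tau\to\infty$, by Lemma \ref{lem:special} (3). Hence $|G|$ attains a maximum on the standard fundamental domain, and so on $\HH$. Then $G$ is constant, and therefore zero, which is a contradiction.
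\end{proof}

\section{Vanishing order in the classical case}\label{sec:classical}

In this section $L=A_1$, so that $l=1$ and $Q(x)=x^2$. It remains to compare the two lemmas.

\begin{theorem}\label{th:classical}
If $\varphi\in J_{k,A_1,m}(\Gamma,\chi)$ is non-zero and $N=\ord_\infty(\varphi)$, then
$$
N\leq\frac14\max\big\{k\mu,\ (k\mu)^{2/3}m^{1/3}\big\}.
$$
\end{theorem}

\begin{proof}
We may assume $N>0$. Take $T_t\subset[-\frac12,\frac12)^2$ and put $\delta=\min\{\frac12,\sqrt{N/m}\}$. Since $\sqrt m\leq\sqrt N/\delta$, inequality \eqref{eq:lower} gives
$$
\ord_\infty(\varphi_h)\geq N\big(1-|x|/\delta\big)_+^2\qquad\text{for }h=(x,y)\in S_t.
$$
Fix $\tau_0\in\HH$ such that the entire function $\varphi(\tau_0,\cdot)$ is not identically zero. It has finitely many zeros, say $n_0$, in the parallelogram $\{x\tau_0+y:|x|,|y|\leq\frac12\}$. If $\varphi_h=0$, then $x\tau_0+y$ is one of them. Thus $T_t\setminus S_t$ has at most $n_0$ elements for every $t$, and Lemma \ref{lem:valence} yields
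$$
\frac1{t^2}\sum_{(x,y)\in T_t}N\big(1-|x|/\delta\big)_+^2\leq\frac{k\mu}{12}+\frac{n_0N}{t^2}.
$$
The left-hand side is a Riemann sum. Letting $t\to\infty$, we get
$$
\frac{2N\delta}{3}=\int_{-\delta}^{\delta}N\big(1-|x|/\delta\big)^2\,dx\leq\frac{k\mu}{12}.
$$
If $\delta=\frac12$, this says $N\leq k\mu/4$. Otherwise it says $N^{3/2}\leq k\mu\sqrt m/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH1}]
We have $X>2\max\{1,(m/k)^{1/3}\}$. Also $X>e^2$, so $\log\log X>\log2>\frac12$. For $\varphi\neq0$, Theorem \ref{th:classical} and $\mu\geq1$ therefore give
\[
\ord_\infty(\varphi)\leq\frac{k\mu}{4}\max\big\{1,(m/k)^{1/3}\big\}<\frac{k\mu}{4}\,X\log\log X.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\vartheta=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})+\cdots$, with $\zeta=e(z)$, be the odd Jacobi theta function. For each $r\geq1$, the form $\vartheta^{8r}\in J_{4r,A_1,4r}$ has order $r$, so it attains equality in Theorem \ref{th:classical}. For fixed even $k\geq10$, Li and Wang \cite[Proposition 3.5]{LW25} show that non-zero forms of order $\gg m^{1/3}$ exist for infinitely many $m$. For these weights the theorem thus gives the exact order of growth.
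\end{remark}

\section{Vanishing order in the case of lattice index}\label{sec:lattice}

We return to a lattice $L$ of rank $l\geq1$ containing $\bigoplus_{j=1}^lA_1(d_j)$, where $d_1\leq\dots\leq d_l$. The number of vanishing specializations need no longer be bounded, but their proportion still tends to zero.

\begin{theorem}\label{th:lattice}
If $\varphi\in J_{k,L,m}(\Gamma,\chi)$ is non-zero and $N=\ord_\infty(\varphi)$, then
$$
Ns_1\cdots s_l\leq\frac{k\mu}{6},\qquad\text{where}\quad s_j=\min\Big\{1,\sqrt{\frac{N}{l\,d_jm}}\Big\}.
$$
\end{theorem}

\begin{proof}
A Jacobi form for $L$ is also one for any sublattice of finite index. We may therefore assume that $L=\ZZ^l$ with $Q(x)=\sum_jd_jx_j^2$, and that $N>0$. Let $I=[-\frac12,\frac12]^l$ and take $T_t\subset I^2$.

Fix $\tau_0$ such that $\varphi(\tau_0,\cdot)$ is not identically zero. The zero set of a non-zero entire function has measure zero, so
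$$
Z=\{(x,y)\in I^2:\varphi(\tau_0,x\tau_0+y)=0\}
$$
is a compact null set. It contains $T_t\setminus S_t$. The open cubes of side $1/t$ centred at the points of $T_t\setminus S_t$ are disjoint and lie in the $\sqrt{2l}/t$-neighbourhood of $Z$, whose measure tends to zero. Hence $\#(T_t\setminus S_t)=o(t^{2l})$.

Put $\beta(u)=(\sqrt N-\sqrt u)_+^2$ for $u\geq0$. This function is continuous and bounded. Letting $t\to\infty$ in Lemma \ref{lem:valence} and using \eqref{eq:lower}, we obtain
$$
\int_I\beta\big(mQ(x)\big)\,dx\leq\frac{k\mu}{12}.
$$
On the box $\prod_j[-s_j/2,s_j/2]\subset I$, the mean of $mQ$ is $\sum_jmd_js_j^2/12\leq N/12$. Since $\beta$ is convex, non-negative and non-increasing, Jensen's inequality shows that the integral is at least $s_1\cdots s_l\,\beta(N/12)$. Finally, $\beta(N/12)=(\frac{13}{12}-\frac1{\sqrt3})N>N/2$.
\end{proof}

To recover the second bound of Li and Wang, we only have to compare constants. We use
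\begin{equation}\label{eq:constants}
l^{l/2}\leq2^{l(l-1)/2}\leq2^{2^l-2}\qquad(l\geq1).
\end{equation}

\begin{corollary}[{\cite[Theorem 1.2]{LW25}}]\label{cor:LW2}
Suppose that $k<3\cdot2^{3-2^l}d_1m$, and put
$$
D=3^{-2^{-l}}\,2^{1-3\cdot2^{-l}}\,k^{2^{-l}}m^{1-2^{-l}}\prod_{j=1}^ld_j^{2^{j-1-l}}.
$$
Then every non-zero $\varphi\in J_{k,L,m}(\Gamma,\chi)$ has $\ord_\infty(\varphi)\leq\mu D$.
\end{corollary}

\begin{proof}
Let $u_j=D/(d_jm)$, so that $u_1\geq\dots\geq u_l$, and let $P=\prod_ju_j^{2^{j-1}}$. Raising the definition of $D$ to the power $2^l$ gives $DP=2^{2^l}k/24$. The hypothesis on $k$ thus reads $u_1P<1$. Let $r$ be the number of $j$ with $u_j\geq1$, and put $W=\prod_{j>r}u_j$. Then
$$
P\leq u_1^{2^r-1}W^{2^r}\leq P^{1-2^r}W^{2^r},
$$
and so $P\leq W$.

Suppose that $N=\ord_\infty(\varphi)>\mu D$. Then $s_j\geq l^{-1/2}\min\{1,u_j\}$, and by \eqref{eq:constants}
$$
Ns_1\cdots s_l>\mu D\,l^{-l/2}W\geq\mu\,l^{-l/2}DP=\frac{k\mu}{6}\cdot2^{2^l-2}\,l^{-l/2}\geq\frac{k\mu}{6}.
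$$
This contradicts Theorem \ref{th:lattice}.
\end{proof}

Since $s_j\geq s_l$ for all $j$, Theorem \ref{th:lattice} also gives
$$
\ord_\infty(\varphi)\leq\max\Big\{\frac{k\mu}{6},\ \Big(\frac{k\mu}{6}\Big)^{\frac2{l+2}}(l\,d_lm)^{\frac l{l+2}}\Big\}.
$$
A dimension count, in the spirit of \cite[Proposition 3.5]{LW25}, shows that the exponent of $m$ is optimal. This fact is not used in the other proofs.

\begin{proposition}\label{prop:optimal}
Fix $L$ and an integer $k>24+l/2$. There is a constant $c>0$ such that, for all large $m$, the space $J_{k,L,m}$ contains a non-zero form of order at least $c\,m^{l/(l+2)}$.
\end{proposition}

\begin{proof}
The theta decomposition \cite{EZ85,Gri88} identifies $J_{k,L,m}$ with the space of holomorphic modular forms of weight $\kappa=k-l/2$ for the dual Weil representation on the functions on $L'/mL$ of parity $(-1)^k$. This representation has dimension $r\geq\frac12(m^l\det L-2^l)$. As $\kappa>2$, the Riemann--Roch formula \cite[Section 4]{Bor99} gives the dimension of the space as $r+r\kappa/12-\alpha_1-\alpha_2-\alpha_3$. Here each $\alpha_i$ is a sum of $r$ numbers in $[0,1)$, contributed by one of the two elliptic points or by the cusp. Hence $\dim J_{k,L,m}\geq r(\kappa-24)/12\gg m^l$ for large $m$.

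For $N\geq1$, the condition $\ord_\infty(\varphi)\geq N$ is the vanishing of $O\big(N(Nm)^{l/2}\big)$ coefficients in \eqref{eq:Fourier}, with an implied constant depending only on $L$. For $N=c\,m^{l/(l+2)}$ this number is $O(c^{1+l/2}m^l)$. It is less than $\dim J_{k,L,m}$ if $c$ is small enough.
\end{proof}

\section{Slopes and symmetric formal Fourier--Jacobi series}\label{sec:slope}

We now derive the applications, following the pattern of \cite{BR15,AIP24,LW25}. Let $U$ be the even unimodular lattice of signature $(1,1)$. Let $\mathbf M_k$ be the space of modular forms of weight $k$ and trivial character for the discriminant kernel $\widetilde{\Orth}^+(2U\oplus L)$. By $J_{k,L,0}$ we mean the space of modular forms of weight $k$ for $\SL_2(\ZZ)$.

\begin{definition}
The space $\mathbf{FM}_k$ of symmetric formal Fourier--Jacobi series consists of the formal sums
$$
\Psi=\sum_{m\geq0}\psi_m\,\xi^m,\qquad\psi_m=\sum_{n,\ell}f_m(n,\ell)\,q^n\zeta^\ell\in J_{k,L,m},
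$$
such that $f_m(n,\ell)=f_n(m,\ell)$ for all $m,n,\ell$, and each $\psi_m$ is invariant under the isometries of $L$ that act trivially on $L'/L$. If $\psi_m$ is the first non-zero coefficient of $\Psi$, the slope of $\Psi$ is $\varrho(\Psi)=k/m$, read as $\infty$ when $m=0$.
\end{definition}

With the constants in weight zero, we obtain graded rings $\mathbf M_*$ and $\mathbf{FM}_*$. We use two standard facts. First, the Fourier--Jacobi expansion embeds $\mathbf M_*$ in $\mathbf{FM}_*$. Second, by Baily and Borel \cite{BB66}, the modular forms of a suitable weight $k_0>0$ embed the compactified modular variety, which has dimension $l+2$, in a projective space. Consequently $\dim\mathbf M_k\gg k^{l+2}$ as $k\to\infty$ through multiples of $k_0$.

\begin{theorem}\label{th:slope}
Let $C=\frac16\,l^{l/2}(d_1\cdots d_l)^{1/2}$. Every non-zero $\Psi\in\mathbf{FM}_k$ satisfies
$$
\varrho(\Psi)\geq\frac1C\geq3\cdot2^{3-2^l}\prod_{j=1}^ld_j^{-2^{j-1}}.
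$$
Moreover, $\dim\mathbf{FM}_k=O(k^{l+2})$.
\end{theorem}

\begin{proof}
Let $\psi_m$ be the first non-zero coefficient of $\Psi$, and let $N=\ord_\infty(\psi_m)$. By symmetry, $N\geq m$. If $m\geq1$, then $s_j\geq(l\,d_j)^{-1/2}$ in Theorem \ref{th:lattice}, and so $N\leq Ck$. If $m=0$, then $N\leq k/12\leq Ck$. In both cases
$$
m\leq N\leq Ck.
$$
This proves the first inequality, and the second follows from \eqref{eq:constants}. It also shows that an element of $\mathbf{FM}_k$ is determined by its coefficients $f_m(n,\ell)$ with $m,n\leq Ck$. These vanish unless $Q(\ell)\leq C^2k^2$, which leaves $O(k^{l+2})$ of them.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.4]{LW25}}]\label{th:rank}
The $\mathbf M_*$-module $\mathbf{FM}_*$ has finite rank. In particular, every element of $\mathbf{FM}_*$ is algebraic over $\mathbf M_*$.
\end{theorem}

\begin{proof}
Let $\Psi_1,\dots,\Psi_r$ be homogeneous and linearly independent over $\mathbf M_*$, with weights $k_1,\dots,k_r$ in one residue class modulo $k_0$. For large $k$ in this class,
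$$
\sum_{i=1}^r\dim\mathbf M_{k-k_i}\leq\dim\mathbf{FM}_k=O(k^{l+2}).
$$
Dividing by $k^{l+2}$ and letting $k\to\infty$ bounds $r$ in terms of $L$. There are $k_0$ residue classes, and the module is generated by homogeneous elements, so its rank is finite. The powers of any element are therefore linearly dependent over $\mathbf M_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aok22}
H.~Aoki, \emph{On the upper bound of the orders of Jacobi forms}, 2022, MR4462442.

\bibitem{AIP24}
H.~Aoki, T.~Ibukiyama and C.~Poor, \emph{Formal series of Jacobi forms}, arXiv:2412.18746.

\bibitem{BB66}
W.~L. Baily, Jr. and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem{Bor99}
R.~E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

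\bibitem{BR15}
J.~H. Bruinier and M.~Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier--Jacobi series}, Forum Math. Pi \textbf{3} (2015), e7.

\bibitem{EZ85}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics 55, Birkh\"auser, Boston, 1985.

\bibitem{Gri88}
V.~Gritsenko, \emph{Fourier--Jacobi functions in $n$ variables}, Zap. Nauchn. Sem. LOMI \textbf{168} (1988), 32--44.

\bibitem{GH98}
V.~Gritsenko and K.~Hulek, \emph{Commutator coverings of Siegel threefolds}, Duke Math. J. \textbf{94} (1998), 509--542.

\bibitem{GSZ26}
V.~Gritsenko, N.-P. Skoruppa and D.~Zagier, \emph{Theta blocks}, J. Eur. Math. Soc. \textbf{28} (2026), 113--169.

\bibitem{LW25}
J.~Li and H.~Wang, \emph{On the vanishing order of Jacobi forms at infinity}, arXiv:2506.16083.

\bibitem{Pol26}
A.~Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

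\bibitem{Rau26}
M.~Raum, \emph{The geometric unitary Kudla conjecture}, arXiv:2603.04282.

\bibitem{Rob84}
G.~Robin, \emph{Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann}, J. Math. Pures Appl. (9) \textbf{63} (1984), 187--213.

\end{thebibliography}

\end{document}
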